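# A one-term proof that the Lescop invariant determines the LMO invariant when $b_1=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habegger and Beliakova proved that the LMO invariant of a closed oriented 3-manifold with first Betti number two is $\sum_n\lambda_M^n\mathcal H_n$, where $\lambda_M$ is the Lescop invariant. We give a simpler proof, by choosing a surgery presentation for which only one term contributes in each degree. We then deduce their formula for the degree-one part of the LMO invariant of an arbitrary closed oriented 3-manifold.

## 1. The results and their earlier proofs

All 3-manifolds are closed, connected and oriented. Let $Z(M)=\sum_n Z_n(M)\in\mathcal A(\emptyset)$ be the Le–Murakami–Ohtsuki invariant [LMO]. Let $\lambda_M$ be Lescop's extension of the Casson–Walker invariant [Les], and let $\Theta$ be the theta graph.

**Theorem 1.** *There are nonzero elements $\mathcal H_n\in\mathcal A_n(\emptyset)$ such that, for every $M$ with $b_1(M)=2$,*
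$$Z(M)=\sum_{n\ge0}\lambda_M^n\,\mathcal H_n .$$

**Theorem 2.** *For every $M$, $\;Z_1(M)=\tfrac12(-1)^{b_1(M)}\lambda_M\,\Theta$.*

**Earlier proofs.** Theorem 1 is the main theorem of Habegger and Beliakova [HB]. Later accounts such as [HT] and [Li] quote it from there, and I know of no other proof. The proof in [HB] has four parts:

1. a reduction to algebraically split links, using the diagonalization lemma and the connected sum formulas for $Z$ and $\lambda$;
2. an expression for $\lambda_M$ in terms of the Milnor invariants $\mu_{12k}$ and $\mu_{1122}$, using Cochran's geometric description of them;
3. the Habegger–Masbaum theorem [HM], which locates these invariants in the Kontsevich integral;
4. the evaluation and resummation of a multi-indexed family of diagrams.

Theorem 2 was first proved by Le, H. Murakami, J. Murakami and Ohtsuki [LMMO] (see also [LMO]), and again in [HB]. The two proofs are compared in [CM]. The analogue of Theorem 1 for $b_1\ge3$ is due to Habegger; see [HT].

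**What is new.** Our proof of Theorem 1 needs none of the four parts above. We present $M$ by a link whose first two components form an *unlink*, and in which at most one other component has nonzero triple linking number with this unlink. Then a single term contributes to $Z_n(M)$, and both invariants are read off from the same minor of the linking matrix. The only nontrivial coefficient of the Kontsevich integral that we need is that of a commutator in degree two. We compute it directly, and its sign does not matter.

The proof of Theorem 1 (Section 3) uses neither Theorem 2 nor any lemma of [HB]. In Section 4 we deduce Theorem 2 from Theorem 1. Like the earlier proofs of Theorem 2, this deduction uses the diagonalization lemma. Unlike them, it does not match further coefficients of the Kontsevich integral with Milnor invariants or Alexander–Conway coefficients.

**Borrowed ideas.** Counting trivalent vertices, as in Step 4, is the method of [HB] and [HT]. Formula (3) below is also the starting point of [HB]. Untying by $\pm1$-surgeries is classical, and Kricker [Kr] applied it to the Kontsevich integral. The equality of the two expressions in (4) was noted, up to sign, in [HT].

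## 2. Definitions and standard facts

**Diagrams** [BN]. Let $\mathcal B$ be the completed algebra of uni-trivalent graphs with legs coloured by $1,\dots,\ell$, modulo AS and IHX. The product is disjoint union. "Vertex" will always mean trivalent vertex, and the degree is half the total number of vertices and legs. By AS, *a graph is zero if two legs of the same colour meet at a vertex.*

Averaging over the ways of attaching the legs to $\ell$ strands gives a coalgebra isomorphism $\chi$ from $\mathcal B$ to the space of diagrams on these strands. We use the following graphs:

- $I_{ij}$, the strut (a single edge) with ends $i,j$;
- $Y_k$, the tripod with legs $1,2,k$ in this cyclic order, for $k\ge 3$;
- $H$, the planar letter H with upper legs $1,1$ and lower legs $2,2$;
- $\omega$, the wheel with two legs.

Gluing two copies of $Y_k$ along their $k$-legs gives $-H$. Gluing them along all three colours gives $-\Theta$.

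**The Kontsevich integral** [BN, LM]. The integral $Z^K$ of framed string links is group-like, is multiplicative under stacking, and commutes with deleting strands. Changing a self-crossing of strand $k$ alters it by chord diagrams that have a chord with both ends on strand $k$. Adding $f$ to the framing of that strand multiplies it by $\exp(f\chi(I_{kk})/2)$. The value of the unknot is $\nu=1+\omega/48+(\text{degree}\ge4)$.

Let the framed link $L$, with linking matrix $(l_{ij})$, be the closure of a string link $\beta$. The normalized integral $\check Z(L)$ of [LMO] is the closure of $Z^K(\beta)\,\nu_\ell\,\nu^{\otimes\ell}$, where $\nu_\ell$ is the $\ell$-fold cable of $\nu$. Put
$$G_L=\chi^{-1}\big(Z^K(\beta)\,\nu_\ell\,\nu^{\otimes\ell}\big).$$
Since this is group-like,
$$G_L=\exp\Big(\tfrac12\sum_{i,j}l_{ij}I_{ij}+\text{connected graphs with at least one vertex}\Big).\tag{1}$$

**The LMO invariant.** For a graph $X\in\mathcal B$, put $\langle X\rangle_n=0$ unless $X$ has exactly $2n$ legs of each colour. In that case let $\langle X\rangle_n$ be the sum over all ways of gluing legs of equal colour in pairs, with each resulting circle replaced by the factor $-2n$. This is the map $\iota_n$ of [LMO] composed with $\chi$; see [Le, Lemma 6.3] or [BGRT, Lemma 1.1]. We use the same notation for smaller sets of colours, so the bracket is multiplicative on factors with disjoint colour sets.

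Let $M=S^3_L$ be the result of surgery on $L$. Let $\sigma_\pm$ be the numbers of positive and negative eigenvalues of $(l_{ij})$, and let $U_f$ be the $f$-framed unknot. Then $Z_0=1$, and for $n\ge1$, $Z_n(M)$ is the degree-$n$ part of
$$\langle G_L\rangle_n\;\langle G_{U_1}\rangle_n^{-\sigma_+}\;\langle G_{U_{-1}}\rangle_n^{-\sigma_-}.\tag{2}$$

The following known evaluation (compare [BGRT, Proposition 1.3]) has a short direct proof.

**Lemma 1.** *For any symmetric matrix $B=(b_{ij})$, $\;\big\langle\exp(\frac12\sum b_{ij}I_{ij})\big\rangle_n=\det(-B)^n$.*

*Proof.* Glue legs of equal colour in pairs, with no restriction on their number, and weight each glued pair of colour $i$ by a variable $t_i$. Put $t=\operatorname{diag}(t_i)$. There are $2^{k-1}(k-1)!$ ways to glue $k$ labelled struts into one circle, so such circles contribute $-2n\operatorname{tr}((tB)^k)/(2k)$. The sum over all gluings is therefore
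$$\exp\Big(-n\sum_{k\ge1}\frac{\operatorname{tr}((tB)^k)}{k}\Big)=\det(1-tB)^n .$$
We want the coefficient of $\prod t_i^n$, which is $\det(-B)^n$. ∎

In particular, $\langle G_{U_{\pm1}}\rangle_n$ has constant term $(\mp1)^n$.

**The Lescop invariant when $b_1=2$** [Les, §1.5, T5.2]. Let $\gamma$ be the oriented intersection of two transverse surfaces representing a basis of $H_2(M)$. Let $\gamma'$ be its parallel in the framing given by the surfaces. Then
$$\lambda_M=-|\operatorname{Tors}H_1(M)|\cdot\operatorname{lk}_M(\gamma,\gamma').\tag{3}$$
Suppose $\varphi\colon M\to S^1\times S^1$ induces an isomorphism on $H_1/\mathrm{Tors}$. Using level surfaces of its two coordinates, we may take $\gamma$ and $\gamma'$ to be two nearby regular fibres of $\varphi$.

## 3. Proof of Theorem 1

Define
$$\mathcal H_n=\frac{(-1)^n}{(2n)!}\langle Y_3^{2n}\rangle_n=\frac{1}{2^n\,n!}\langle H^n\rangle_n .\tag{4}$$
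The two expressions agree because each of the $(2n)!/(2^nn!)$ pairings of the 3-legs turns $Y_3^{2n}$ into $(-H)^n$. The second expression is the one in [HB].

A gluing of $Y_3^{2n}$ has $n$ components exactly when the three colours are paired in the same way, and it then equals $(-\Theta)^n$. Hence
$$\mathcal H_n=\frac{\Theta^n}{2^n\,n!}+\text{graphs with fewer than $n$ components}.$$
Since $\mathcal A(\emptyset)$ is the symmetric algebra on its connected part and $\Theta\neq0$, we get $\mathcal H_n\ne0$.

### Step 1. A good surgery presentation

Let $F=\langle x,y\rangle$ be the group of the two-component unlink, which is free on the standard meridians. A word $w\in[F,F]$ traces a closed path in the square grid. Let $u(w)\in\mathbb Z$ be the signed area it encloses. Then $u$ is additive and conjugation invariant, and $u([x,y])=1$. So $u(K)$ is defined for any knot $K$ that has linking number zero with both components of the unlink. (Up to sign it is the triple linking number.)

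**Lemma 2.** *If $b_1(M)\ge2$, then $M=S^3_L$ for a link $L=L_1\cup\dots\cup L_\ell$ with $\ell\ge3$ such that:*

- *(a) the first two rows and columns of the linking matrix are zero;*
- *(b) $L_1\cup L_2$ is the unlink;*
- *(c) $u(L_k)=0$ for $k\ge4$.*

*Proof.* Start with any surgery link having at least three components. The kernel of its linking matrix is a direct summand of rank $b_1(M)$. Handle slides and orientation reversals realize all changes of basis, so we can arrange (a).

Now $L_1\cup L_2$ can be turned into the unlink by self-crossing changes. Indeed, first unknot $L_1$. The group of its complement is then $\mathbb Z$, so $L_2$ is null-homotopic there. Each self-crossing change is achieved, without changing $M$, by blowing up a $\pm1$-framed circle through which the two strands pass in opposite directions. This circle has linking number zero with every component, so (a) is preserved. This gives (b).

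Finally, for $j,k\ge3$, sliding $L_j$ over $L_k$ preserves (a) and (b), and replaces $u(L_j)$ by $u(L_j)\pm u(L_k)$. Euclid's algorithm gives (c). ∎

Fix such a link, and put $m=u(L_3)$. Let $A$ be the linking matrix of $L_3,\dots,L_\ell$, and $B$ that of $L_4,\dots,L_\ell$. The empty determinant is $1$.

### Step 2. The Lescop invariant

**Lemma 3.** *If $b_1(M)=2$, then $\lambda_M=(-1)^{\sigma_-}m^2\det B$.*

*Proof.* We have $H_1(M)=\mathbb Zx\oplus\mathbb Zy\oplus\operatorname{coker}A$. So $A$ is invertible over $\mathbb Q$, and the torsion has order $|\det A|=(-1)^{\sigma_-}\det A$.

Surgery on $L_1\cup L_2$ gives $\#^2(S^1\times S^2)$. Map this manifold to $S^1\vee S^1\subset S^1\times S^1$, sending $x$ and $y$ to the two circles. We may assume that on a tubular neighbourhood $L_k\times D^2$ of each $L_k$ with $k\ge3$, the map depends only on the first coordinate.

By (a), the image of $L_k$ is null-homotopic in the torus. Choose a homotopy $h_k(s,r)$ that equals this loop for $r=1$ and is a constant map for $r\le\frac12$. Redefine the map on $L_k\times D^2$ by $(s,z)\mapsto h_k(s,|z|)$. It is now constant near each $L_k$, so it extends over the surgeries to $\varphi\colon M\to S^1\times S^1$. This map induces an isomorphism on $H_1/\mathrm{Tors}$.

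For a regular value $p\notin S^1\vee S^1$, the fibre $\varphi^{-1}(p)$ consists of one meridian of $L_k$ for each point of $h_k^{-1}(p)$. Lift $h_k$ to the plane. The signed number of these points is the sum of the winding numbers of the lifted loop about the lifts of $p$, which is the area $u(L_k)$.

Thus two nearby fibres $\gamma,\gamma'$ are unions of meridians, with $\operatorname{lk}_{S^3}(\gamma,\gamma')=0$. Both have the same vector $v=\pm(m,0,\dots,0)$ of linking numbers with $L_3,\dots,L_\ell$. The usual formula for linking numbers after surgery, followed by Cramer's rule, gives
$$\operatorname{lk}_M(\gamma,\gamma')=\operatorname{lk}_{S^3}(\gamma,\gamma')-v^{\top}A^{-1}v=-m^2\,\frac{\det B}{\det A}.$$
Now apply (3). ∎

### Step 3. Two coefficients

By (b), we can write $L$ as the closure of a string link $\beta$ whose first two strands are straight. Use this $\beta$ to define $G_L$.

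**Lemma 4.** *In the exponent of (1), the coefficient of $H$ is zero, and the coefficient of $Y_k$ is $\pm u(L_k)$.*

*Proof.* The exponent is the connected part of $G_L$. To find the coefficient of $H$, delete all strands except $1$ and $2$. Then $Z^K(\beta)=1$, and the factors $\nu$ have no terms of degree three. So $H$ does not occur.

For $Y_k$, delete all strands except $1,2,k$. In degree two the factors $\nu$ contribute only wheels. A two-chord diagram that meets all three strands and has a chord with both ends on strand $k$ equals $\chi(I_{12}I_{kk})$. Hence self-crossing changes and framing changes of strand $k$ do not affect the coefficient of $Y_k$.

We may therefore homotope strand $k$ so that $\beta$ is the pure braid in which this strand follows a word $w\in[F,F]$ representing $L_k$. On such braids $Z^K$ is multiplicative. Moreover $Z^K(x)=1+\xi_1+\cdots$ and $Z^K(y)=1+\xi_2+\cdots$, where $\xi_i$ is the chord from strand $i$ to strand $k$. Consequently
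$$Z^K(w)=1+u(w)\,[\xi_1,\xi_2]+(\text{degree}\ge3)$$
holds for the conjugates of $[x,y]^{\pm1}$. It then holds for their products, that is, for all $w\in[F,F]$. By STU, $[\xi_1,\xi_2]=\pm\chi(Y_k)$. ∎

### Step 4. Only one term contributes

Expand (1), and consider a nonzero monomial with $2n$ legs of each colour. By (a), no strut has an end coloured $1$ or $2$. So each of the $2n$ legs coloured $1$ ends at a vertex, and by AS these vertices are distinct. The same holds for colour $2$.

The monomial therefore has at least $2n$ vertices, so $\langle G_L\rangle_n$ vanishes in degrees below $n$. By (2), $Z_n(M)$ is $(-1)^{n\sigma_+}$ times its degree-$n$ part.

A monomial contributing to that part has exactly $2n$ vertices, so *every* vertex carries one leg coloured $1$ and one coloured $2$. The third edge at a vertex ends either in a leg coloured $k\ge3$ or at another such vertex. Up to sign, each component is thus a strut, some $Y_k$, or $H$.

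By Lemma 4 and (c), neither $H$ nor $Y_k$ with $k\ge4$ occurs. So the monomial contains $Y_3^{2n}$. This uses up all the legs coloured $1,2,3$, and what remains consists of struts with colours $\ge4$. By (4) and Lemma 1,
$$Z_n(M)=(-1)^{n\sigma_+}\Big\langle\frac{(mY_3)^{2n}}{(2n)!}\Big\rangle_n\det(-B)^n=\Big((-1)^{b_1(M)+\sigma_-}\,m^2\det B\Big)^n\mathcal H_n .\tag{5}$$
For the sign, note that $B$ has size $\ell-3$ and that $\ell=b_1(M)+\sigma_++\sigma_-$.

When $b_1(M)=2$, the number in parentheses is $\lambda_M$ by Lemma 3. This proves Theorem 1. ∎

## 4. Theorem 2 as a consequence

The two sides of Theorem 2 depend on framings in the same way, and this reduces the theorem to the case $b_1=2$.

Write $Z_1(M)=z(M)\Theta$ and put
$$\delta(M)=2(-1)^{b_1(M)}z(M)-\lambda_M.$$
We must show that $\delta=0$. Clearly $\delta(S^3)=0$. Since $\mathcal H_1=\Theta/2$, Theorem 1 gives $\delta(M)=0$ when $b_1(M)=2$.

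A link is *algebraically split* if its linking matrix is diagonal. For such a link, with framings $f_i$, put $d(L)=\prod f_i$. We use three standard facts, with the convention that $|H_1|=0$ when $H_1$ is infinite.

**(F1) Lescop's defining formula** [Les, 1.4.8]. For algebraically split $L$ it reads
$$\lambda_{S^3_L}=(-1)^{\sigma_-}\Big(\frac{\sigma_+-\sigma_-}{8}\,d(L)+\Lambda(L)\Big),$$
where
$$\Lambda(L)=\sum_{J\ne\emptyset}\zeta(L_J)\prod_{i\notin J}f_i-\sum_j\frac{f_j^2+1}{24}\prod_{i\ne j}f_i .$$
Here $L_J$ is the sublink indexed by $J$. All we need to know about $\zeta(L_J)$ is that it depends only on the unframed link $L_J$.

**(F2) Connected sums** [Les, §1.5], [LMO, §5]. Both $\psi=\lambda$ and $\psi=z$ satisfy
$$\psi(M\#N)=|H_1(N)|\,\psi(M)+|H_1(M)|\,\psi(N).$$
Hence so does $\delta$.

**(F3) Diagonalization** [Oh], [LMMO, Lemma 6]. For every $M$ there is a rational homology sphere $N$ such that both $N$ and $M\#N$ are obtained by surgery on algebraically split links.

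By (F2) and (F3), it suffices to treat $M=S^3_L$ with $L$ algebraically split. Fix a component $k$, with framing $f$. Let $L'$ be $L$ with this framing changed to $0$, and let $L''$ be $L$ with this component deleted. Write $\equiv$ for equality in $\mathcal A(\emptyset)$ modulo degrees $\ge2$.

**Lemma 5.** $\;\langle G_L\rangle_1\equiv\langle G_{L'}\rangle_1+\big(-f+\frac{f^2}{48}\Theta\big)\langle G_{L''}\rangle_1$.

*Proof.* Put $I=I_{kk}$ and $\tau X=\chi^{-1}(\chi(I)\chi(X))$, so that $G_L=e^{f\tau/2}G_{L'}$.

If $X$ has $v$ vertices, then every term of $\tau X-IX$ has at least $v+2$ vertices. Indeed, $\chi(IX)$ is obtained from $\chi(I)\chi(X)$ by moving the ends of the chord past legs of $X$. By STU, each move produces a diagram with one new vertex, adjacent to two legs on strand $k$. Applying $\chi^{-1}$ to that diagram gives its underlying coloured graph, which is zero by AS, plus graphs with more vertices.

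Write $G_{L'}=G_{L''}+R$, where $R$ consists of the terms having a leg coloured $k$. Each such term has a vertex, since $G_{L'}$ contains no strut with an end coloured $k$. For $j\ge1$, therefore, every term of $\tau^jR$ has more than two $k$-legs or more than two vertices. Hence
$$\langle e^{f\tau/2}R\rangle_1\equiv\langle R\rangle_1=\langle G_{L'}\rangle_1.$$

The remaining part is $e^{f\tau/2}G_{L''}=G_{L''}\cdot e^{f\tau/2}(1)$, whose factors have disjoint colours. Let $P$ and $C$ be the diagrams with two uncrossed and two crossed chords on one strand. Then $\chi(I^2)=(2P+C)/3$ and $P-C=\chi(\omega)/2$, so $\tau^2(1)=I^2+\omega/6$. Since $\langle\tau^j(1)\rangle_1$ has degree $j-1$,
$$\langle e^{f\tau/2}(1)\rangle_1\equiv\frac f2\cdot(-2)+\frac{f^2}{8}\cdot\frac\Theta6 .\qquad∎$$

*Proof of Theorem 2.* By Lemma 1 we can write
$$\langle G_L\rangle_1\equiv(-1)^\ell\big(d(L)+c(L)\Theta\big).$$
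Since $G_{U_0}=\chi^{-1}(\nu^2)$, we have $\langle G_{U_0}\rangle_1\equiv\Theta/24$. Lemma 5 then gives $\langle G_{U_{\pm1}}\rangle_1\equiv\mp1+\Theta/16$. Substituting in (2),
$$z(S^3_L)=(-1)^{b_1+\sigma_-}\Big(\frac{\sigma_+-\sigma_-}{16}\,d(L)+c(L)\Big).$$
Put $\Delta(L)=2c(L)-\Lambda(L)$. By (F1), $\Delta(L)=(-1)^{\sigma_-}\delta(S^3_L)$.

Lemma 5 and the formula for $\Lambda$ give, respectively,
$$c(L)=c(L')+f\,c(L'')-\frac{f^2}{48}d(L''),\qquad \Lambda(L)=\Lambda(L')+f\Lambda(L'')-\frac{f^2}{24}d(L'').$$
Therefore
$$\Delta(L)=\Delta(L')+f\,\Delta(L'').\tag{6}$$

By Theorem 1, $\Delta$ vanishes on links with exactly two zero framings. By (6) with $f=1$ and induction, it vanishes on links with two or more zero framings. It also vanishes on the empty link and on $U_1$, which both present $S^3$. By (6) it then vanishes on $U_0$.

After blow-ups as in Lemma 2, which keep $L$ algebraically split, we may assume that every component of $L$ is unknotted. Iterating (6) gives
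$$\Delta(L)=\sum_J\Delta(L_J^0)\prod_{i\notin J}f_i ,$$
where $L^0_J$ is $L_J$ with all framings zero. Each $L^0_J$ is empty, is $U_0$, or has at least two components. So every term vanishes. ∎

**Remark.** Formula (5) was proved for all $b_1\ge2$. Its case $n=1$, together with Theorem 2, identifies the number in parentheses as $(-1)^{b_1(M)}\lambda_M$. Hence
$$Z(M)=\sum_n\big((-1)^{b_1(M)}\lambda_M\big)^n\mathcal H_n\qquad\text{whenever }b_1(M)\ge2 .$$
If $b_1(M)\ge4$, then $A$ has corank at least two, so $\det B=0$ and $Z(M)=1$. The same proof thus recovers Habegger's results for $b_1\ge3$.

## References

[BN] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology 34 (1995), 423–472; *Vassiliev homotopy string link invariants*, J. Knot Theory Ramifications 4 (1995), 13–32.

[BGRT] D. Bar-Natan, S. Garoufalidis, L. Rozansky, D. Thurston, *The Århus integral of rational homology 3-spheres III*, arXiv:math/9808013.

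[CM] A. Casejuane, J.-B. Meilhan, *Universal invariants, the Conway polynomial and the Casson–Walker–Lescop invariant*, arXiv:2003.05527.

[HB] N. Habegger, A. Beliakova, *The Casson–Walker–Lescop invariant as a quantum 3-manifold invariant*, arXiv:q-alg/9708029.

[HM] N. Habegger, G. Masbaum, *The Kontsevich integral and Milnor's invariants*, Topology 39 (2000), 1253–1289.

[HT] N. Habegger, G. Thompson, *The universal perturbative quantum 3-manifold invariant, Rozansky–Witten invariants, and the generalized Casson invariant*, arXiv:math/9911049.

[Kr] A. Kricker, *The lines of the Kontsevich integral and Rozansky's rationality conjecture*, arXiv:math/0005284.

[Le] T. Le, *On denominators of the Kontsevich integral and the universal perturbative invariant of 3-manifolds*, Invent. Math. 135 (1999), 689–722.

[LM] T. Le, J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. 102 (1996), 41–64; *Parallel version of the universal Vassiliev–Kontsevich invariant*, J. Pure Appl. Algebra 121 (1997), 271–291.

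[LMMO] T. Le, H. Murakami, J. Murakami, T. Ohtsuki, *A three-manifold invariant via the Kontsevich integral*, Osaka J. Math. 36 (1999), 365–395.

[LMO] T. Le, J. Murakami, T. Ohtsuki, *On a universal perturbative invariant of 3-manifolds*, Topology 37 (1998), 539–574; arXiv:q-alg/9512002.

[Les] C. Lescop, *Global Surgery Formula for the Casson–Walker Invariant*, Annals of Mathematics Studies 140, Princeton University Press, 1996.

[Li] J. Lieberum, *The LMO-invariant of 3-manifolds of rank one and the Alexander polynomial*, arXiv:math/0002040.

[Oh] T. Ohtsuki, *A polynomial invariant of rational homology 3-spheres*, Invent. Math. 123 (1996), 241–257.
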